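\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pu}{\mathbb{P}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\newcommand{\tbif}{T_{\mathrm{bif}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{propo}[theo]{Proposition}

\title[Traces and bifurcation currents]{Traces and bifurcation currents for surface groups: a direct approach}
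\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic Riemann surface of finite type. Deroin and Dujardin attached a
bifurcation current to a holomorphic family of representations of $\pi_1(X)$ into $\PSL$.
They proved that the hypersurfaces on which a random closed geodesic has a prescribed trace
equidistribute towards this current, and that its support is the bifurcation locus.
We give short proofs of both theorems, cusps included. Brownian motion is not discretized,
and no theorem on random matrix products is used. Large deviations for norms come from the
spectral gap of $X$, and traces are recovered from norms by comparing a product
$\alpha\beta$ with $\beta\alpha$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\Gamma\backslash\hh^2$ be a hyperbolic Riemann surface of finite type, with a base
point $\star$ lifted to $0\in\hh^2$. A representation of $\Gamma=\pi_1(X,\star)$ into $\PSL$
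is \emph{parabolic} if the loops around the punctures have parabolic images. In \cite{DD15},
Deroin and Dujardin used Brownian motion on $X$ to measure the growth of such representations
and their bifurcations in families. The aim of this paper is to give simpler proofs of their
results, which we recall with the original lettering.

Given a Brownian path $\omega$ starting at $\star$, let $[\omega_t]\in\Gamma$ be the loop
which follows $\omega$ until time $t$ and then returns to $\star$ by a shortest route.

\begin{propo}\label{A}
If $\rho$ is non-elementary and parabolic, then $\frac1t\log\norm{\rho([\omega_t])}$
converges almost surely to a constant $\chi(\rho)>0$.
\end{propo}

Now let $(\rho_\la)_{\la\in\La}$ be a holomorphic family of non-elementary parabolic
representations over a connected complex manifold. The function $\chi(\la)=\chi(\rho_\la)$
turns out to be plurisubharmonic (psh), and $\tbif=dd^c\chi$ is the \emph{bifurcation current}.
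A parameter is \emph{stable} if the representations near it are all quasi-conformally
conjugate. The other parameters form the \emph{bifurcation locus}.

\begin{theo}\label{B}
Assume that some $\rho_\la$ is faithful and that the $\rho_\la$ are not all conjugate.
Then the bifurcation locus is the support of $\tbif$.
\end{theo}

The central result concerns the divisors $Z(\gamma,\tau)=\set{\la:\tr^2\rho_\la(\gamma)=\tau}$,
where $\tau\in\cc$. They depend only on the conjugacy class of $\gamma$, so they make sense for
closed geodesics. Put $|\gamma|=d(0,\gamma0)$ and $\Gamma(r)=\set{\gamma:|\gamma|\le r}$.
A \emph{random element of size $r$} is one drawn according to any of the models of
\cite{DD15} (see \S\ref{models}):
\begin{itemize}
\item[-] a uniformly chosen primitive closed geodesic of length at most $r$;
\item[-] the closed geodesic obtained by closing up a random geodesic segment, or a Brownian
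path, of duration $r$;
\item[-] a uniformly chosen element of $\Gamma(r)$.
\end{itemize}
Fix a model. A random sequence $(\gamma_n)$ is \emph{admissible} if $\gamma_n$ has size $r_n$,
where $\sum e^{-cr_n}<\infty$ for all $c>0$. Independence is not required.

\begin{theo}\label{C}
Let $(\gamma_n)$ be admissible and $\tau\in\cc$. Then almost surely
$$\frac1{2\length(\gamma_n)}\,[Z(\gamma_n,\tau)]\longrightarrow\tbif.$$
\end{theo}

This rests on a statement about a single representation, in which we include the
exponential counting estimate of \cite{DD15}.

\begin{theo}\label{D}
Let $\rho$ be non-elementary and parabolic. For every $\e>0$ there is $c>0$ such that for
large $r$,
\begin{equation}\label{count}
\#\set{\gamma\in\Gamma(r):\ \abs{\frac1{2r}\log\abs{\tr^2\rho(\gamma)}-\chi(\rho)}>\e}
\le e^{(1-c)r}.
\end{equation}
If $(\gamma_n)$ is admissible, then
$\frac1{2\length(\gamma_n)}\log\abs{\tr^2\rho(\gamma_n)}\to\chi(\rho)$ almost surely.
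\end{theo}

Here $\length$ is the translation length in $\hh^2$. In both theorems it may be replaced
by $r_n$, or by $|\gamma_n|$ in the last model.

\medskip

The proofs in \cite{DD15} replace Brownian motion by a random walk on $\Gamma$, through the
Furstenberg--Lyons--Sullivan discretization, and establish an exponential moment for this walk
in the presence of cusps. Theorem \ref{B} is then deduced from the support theorem of
\cite{DD12}. The estimate \eqref{count} requires in addition the large deviation theorem for
random matrix products, the regularity of the stationary measure, a trace estimate that
survives perturbation, large deviations for the stopping times, and a covering argument.

We obtain \eqref{count} from two observations instead. The first is that exponential
deviation bounds for \emph{norms} follow from their qualitative version at a single large time
$T$, by iterating one operator on $L^2(X)$. This operator is the heat operator $P_T$ multiplied
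by a bounded weight which tends to $1$ pointwise. By the spectral gap its norm tends to $1$,
and the cusps need no separate treatment. The second is that for $A,B\in\SL$ of large and
comparable norms,
$$\abs{\tr AB}\approx\frac{\norm{AB}\norm{BA}}{\norm A\norm B}.$$
Cut a typical $\gamma\in\Gamma(r)$ into two halves, $\gamma=\alpha\beta$. A packing argument
shows that $\alpha$, $\beta$ and $\beta\alpha$ are typical too. Hence the four norms on the
right are known, and so is the trace.

Both observations have precedents. For random walks, Boulanger, Mathieu, Sert and Sisto
\cite{BMSS} derive large deviations from a uniform sublinear bound on Gromov products, and they
study translation lengths by permuting the increments cyclically. The operator bound is of the
kind used for walks on expanders since \cite{AKS}. The matrix estimate is a cyclic, two-factor
relative of the avalanche principle \cite{GS}. For deviations of norms over subshifts, or on
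word spheres of hyperbolic groups, see \cite{GSt,CS}. From \cite{DD15} we keep, and reprove,
three easy steps: the equivariant Lipschitz map, the fact that the models are well spread,
and the Fubini argument (credited there to Chafa\"i) leading from Theorem \ref{D} to Theorem
\ref{C}. The positivity of $\chi$ is proved by the unitary representation method, which goes
back to Furstenberg \cite{Fu}.

For Theorem \ref{B} we follow the plan of \cite{DD12} (see also \cite{MB}): where $\chi$ is
pluriharmonic the boundary map moves holomorphically, and ergodicity prevents its graphs from
crossing. We carry this out with Montel's theorem in place of volume estimates and Bishop's
theorem.

\medskip

The classical facts that we use are listed in \S\ref{prel}. Proposition \ref{A} and the
estimate for norms are proved in \S\ref{lyap}, Theorems \ref{C} and \ref{D} in \S\ref{equi},
and Theorem \ref{B} in \S\ref{supp}. Some complements are gathered in \S\ref{further}.

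\section{Preliminaries}\label{prel}

We write $u\lesssim v$ for $u\le Cv$ with $C$ constant, and $u\asymp v$ for
$u\lesssim v\lesssim u$. A function of $r$ is \emph{exponentially small} if it is
$O(e^{-cr})$ for some $c>0$. We normalize $dd^c$ so that $dd^c\log|g|=[g=0]$.

\subsection{Hyperbolic geometry}
Let $o\in\hh^3$ be the point fixed by $\mathrm{SU}(2)$ and $\norm\cdot$ the operator norm, so
that $d(o,go)=2\log\norm g$. The Gromov product is
$(p|q)_x=\frac12\big(d(x,p)+d(x,q)-d(p,q)\big)$. By the law of cosines,
\begin{equation}\label{angle}
e^{-(p|q)_x}\asymp\angle_x(p,q)+e^{-\min(d(x,p),\,d(x,q))},
\end{equation}
with universal constants.

Let $\sigma$ be the visual probability measure on $\partial\hh^2$ seen from $0$, and
$(\xi_t)_{t\ge0}$ the unit speed ray from $0$ to $\xi\in\partial\hh^2$. Fix a disk $D$ centered
at $0$, of radius at most $1$, whose $\Gamma$-translates are disjoint. Comparing areas gives
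\begin{equation}\label{packing}
\#\set{\gamma:d(x,\gamma0)\le r}\lesssim e^r\qquad\text{uniformly in }x\in\hh^2.
\end{equation}
Similarly, if all elements of $E\subset\Gamma$ satisfy $k\le|\gamma|<k+1$, then
\begin{equation}\label{sector}
\#E\lesssim e^k\,\sigma\set{\xi:\ d(\xi_k,\gamma0)\le3\text{ for some }\gamma\in E},
\end{equation}
because the disks $\gamma D$, $\gamma\in E$, lie in the sector of radius $k+2$ spanned by these
directions. For large $r$ we have $\#\Gamma(r)\asymp e^r$, and the number of primitive closed
geodesics of length at most $r$ is $\asymp e^r/r$ \cite{Iw}. These two facts are used only in
\S\ref{models}.

\subsection{Geodesic flow and Brownian motion}\label{flow}
Let $dx$ be the normalized area on $X$ and $m$ the Liouville probability measure on $T^1X$.
A vector $v\in T^1X$ is identified with its lift based in the Dirichlet domain of $0$. We denote
its geodesic by $v(t)$ and the forward endpoint by $v^+$. By Hopf's theorem \cite{Ho}, the
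geodesic flow is ergodic. Equivalently, $\Gamma$ acts ergodically on
$(\partial\hh^2\times\partial\hh^2,\sigma\otimes\sigma)$.

Upper bounds for $m$ transfer to $\sigma$. Indeed, for $Y\subset\partial\hh^2$, the vectors $v$
based in $D$ with $v^+=\xi\in Y$ form a set of measure $\gtrsim\sigma(Y)$, and they satisfy
$d(v(t),\xi_t)\le1$ for all $t\ge0$. For example, put $h(x)=d(x,\Gamma0)$. The part of $X$ where
$h>s$ has area $\lesssim e^{-s}$, so by invariance of $m$, uniformly in $t\geq0$,
\begin{equation}\label{cusp}
m\set{h(v(t))>s}\lesssim e^{-s}\quad\text{and}\quad\sigma\set{h(\xi_t)>s}\lesssim e^{-s}.
\end{equation}
By Borel--Cantelli, $h=o(t)$ along almost every ray.

Let $\omega_t$ be Brownian motion on $\hh^2$, generated by the Laplacian, and $P_t$ the heat
semigroup of $X$. Since $0$ is a simple isolated point of the spectrum of $X$ \cite{Iw}, there
is $\kappa>0$ such that
\begin{equation}\label{gap}
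\Big\Vert P_t\psi-\int_X\psi\Big\Vert_2\le e^{-\kappa t}\norm\psi_2\qquad\text{for }\psi\in L^2(X).
\end{equation}
By rotational symmetry, if $\omega_0=x$ then $\omega_t$ has the law of $v(R_t)$, where $v$ is a
uniform unit vector at $x$ and the radius $R_t$ is independent of $v$. The law of $R_t$ does not
depend on $x$. By the standard heat kernel bound \cite[Thm 5.7.2]{Da}, $\ee(e^{bR_1})<\infty$
for all $b$, and $\pp(|R_t-t|>\e t)$ is exponentially small for all $\e>0$. Finally, if
$\omega_0=0$ then almost surely $d(\omega_t,\xi_t)=o(t)$ for a random $\xi$ of law $\sigma$
\cite{An}.

\subsection{Families of representations}\label{families}
Under the assumptions of Theorem \ref{B}, a theorem of Sullivan and Bers \cite{Su,Be} says that
\emph{the set of stable parameters is the interior of the set of $\la$ for which $\rho_\la$ is
faithful} (see \cite[\S2.2]{DD12} for this formulation). It is used only in \S\ref{supp}.

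Parabolicity enters only through the following lemma. A single representation is regarded as
a constant family.

\begin{lem}\label{lip}
For $\la$ near a given $\la_0$ there are $\rho_\la$-equivariant maps $f_\la:\hh^2\to\hh^3$,
continuous in $\la$, with $f_\la(0)=o$ and a common Lipschitz constant $L$. In particular
$2\log\norm{\rho_\la(\gamma)}\le L|\gamma|$.
\end{lem}

\begin{proof}
Let $\iota:\hh^2\to\hh^3$ be the standard embedding. Choose disjoint closed horoball
neighborhoods of the cusps, avoiding $\star$, and a lift of each. The stabilizer of such a lift
is generated by a parabolic element $u$. For $\la$ in a neighborhood $N$ of $\la_0$ we can write
$\rho_\la(u)=g_\la ug_\la^{-1}$ with $g_\la$ smooth in $\la$. Put $f_\la=g_\la\circ\iota$ on this
lift, and $f_\la(0)=o$. This defines a smooth section of the bundle
$\Gamma\backslash(N\times\hh^2\times\hh^3)\to N\times X$ over a closed subset. The fiber is
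contractible, so the section extends smoothly. The derivative of $f_\la$ has norm $1$ in the
cusps. After shrinking $N$, it is uniformly bounded on the rest of $X$, which is relatively compact.
\end{proof}

\section{The Lyapunov exponent and its large deviations}\label{lyap}

\subsection{Definition}
Fix a non-elementary parabolic $\rho$ and a map $f$ as in Lemma \ref{lip}. Put
$$F(v,t)=d\big(f(v(0)),f(v(t))\big)\le Lt,\qquad a(t)=\int F(v,t)\,dm(v).$$
By Kingman's subadditive ergodic theorem, for almost every $v$,
$$\frac{F(v,t)}t\longrightarrow\ell:=\lim_{t\to\infty}\frac{a(t)}t=\inf_{t>0}\frac{a(t)}t.$$
Rays with the same endpoint stay at bounded distance. So for $\sigma$-almost every $\xi$, the
convergence holds along every ray ending at $\xi$.

We define $\chi(\rho)=\ell/2$. For the inclusion of $\Gamma$ in $\PSL$ we may take $f=\iota$,
so its exponent is $1/2$. If $\omega$ starts at $0$, then $[\omega_t]0$ is a point of $\Gamma0$
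nearest to $\omega_t$. By \S\ref{flow} it lies within $o(t)$ of $\xi_t$, where $\xi$ has law
$\sigma$. Hence $\frac1t\log\norm{\rho([\omega_t])}\to\chi(\rho)$, which is the convergence in
Proposition \ref{A}.

In a family we write $F_\la$, $a_\la$ and $\ell(\la)$. The main result of this section is the
following.

\begin{thm}\label{LD}
Let $\la_0\in\La$ and $\e>0$. There are $C,c>0$ such that for all $\la$ near $\la_0$ and all $t>0$,
$$m\set{v:\ \abs{F_\la(v,t)-\ell(\la_0)t}>\e t}\le Ce^{-ct}.$$
In particular $\abs{\ell(\la)-\ell(\la_0)}\le\e$ for these $\la$, so $\chi$ is continuous.
\end{thm}

\subsection{Positivity and the boundary map}
We first complete the proof of Proposition \ref{A}.

\begin{prop}\label{pos}
$\ell>0$.
\end{prop}

\begin{proof}
Let $\nu_p$ be the visual probability measure on $\pu$ seen from $p\in\hh^3$, and
$k_p=(d\nu_p/d\nu_o)^{1/2}$. The group $\PSL$ acts isometrically on the real Hilbert space
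$(L^2(\nu_o),|\cdot|)$ by $g\cdot u=k_{go}\,(u\circ g^{-1})$. The $k_p$ are unit vectors and
$g\cdot k_p=k_{gp}$. Since $d\nu_q/d\nu_p\ge e^{-2d(p,q)}$, we have
$\langle k_p,k_q\rangle\ge e^{-d(p,q)}$.

Consider the Hilbert space of $\rho$-equivariant maps $\varphi:\hh^2\to L^2(\nu_o)$ with
$\int_X|\varphi|^2<\infty$. The formula $Q_t\varphi(x)=\ee_x\varphi(\omega_t)$ defines on it a
semigroup of self-adjoint contractions. Testing on $\varphi(x)=k_{f(x)}$ and using Jensen's
inequality, we get
$$\norm{Q_1}^n\ge\langle Q_n\varphi,\varphi\rangle\ge\exp\big(-\ee\,a(R_n)\big).$$
Suppose that $\ell=0$. Since $\ee R_n\le n\,\ee R_1$, we have $\ee\,a(R_n)=o(n)$, so
$\norm{Q_1}=1$. As $Q_1=Q_{1/2}^2\ge0$, there are unit vectors $\varphi_j$ with
$$\int_X\ee_x\abs{\varphi_j(\omega_1)-\varphi_j(x)}^2dx
=2-2\langle Q_1\varphi_j,\varphi_j\rangle\longrightarrow0.$$
The heat kernel is bounded below on $D\times\gamma D$. Hence for every $\gamma\in\Gamma$,
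$|\rho(\gamma)\cdot\varphi_j(y)-\varphi_j(x)|\to0$ in $L^2(D\times D)$. Moreover
$\langle P_1|\varphi_j|,|\varphi_j|\rangle\ge\langle Q_1\varphi_j,\varphi_j\rangle\to1$, so
$|\varphi_j|\to1$ in $L^2(X)$ by \eqref{gap}.

Along a subsequence all these limits hold almost everywhere. For a typical $y\in D$, the vectors
$u_j=\varphi_j(y)$ then satisfy $|u_j|\to1$ and $|\rho(\gamma)\cdot u_j-u_j|\to0$ for all
$\gamma$. A weak limit of $u_j^2\nu_o$ is thus a $\rho(\Gamma)$-invariant probability measure on
$\pu$. This is impossible, because a non-elementary group contains two loxodromic elements
without a common fixed point.
\end{proof}

For almost every $\xi$ we have $(f(\xi_s)|f(\xi_{s'}))_o\ge\ell s-o(s)$ when $s\le s'\le s+1$.
By \eqref{angle} the corresponding angles decay exponentially, so $f(\xi_s)$ converges to a point
$\theta(\xi)\in\pu$. The limit is the same along any ray ending at $\xi$. Hence the measurable
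map $\theta$ is $\rho$-equivariant.

By ergodicity, the set $\set{\theta(\xi)=\theta(\eta)}$ is null or conull. If it were conull,
$\theta$ would be essentially constant and $\rho(\Gamma)$ would fix its value. Therefore
\begin{equation}\label{atom}
\theta(\xi)\ne\theta(\eta)\ \text{ for a.e. }(\xi,\eta),
\qquad\text{that is, $\theta_*\sigma$ has no atoms.}
\end{equation}

\subsection{Proof of Theorem \ref{LD}}
We begin with $f=f_{\la_0}$ and $\ell=\ell(\la_0)$. For $p\in\hh^3$ and an integer $T\geq1$, put
$$\Delta_t(p)=d(p,f(\omega_t))-d(p,f(\omega_0))-\ell t,\qquad
w_T(x)=\sup_{p\in\hh^3}\ee_x\,e^{2|\Delta_T(p)|/T}.$$
By equivariance, $w_T$ is a function on $X$.

\begin{lem}\label{onestep}
The functions $w_T$ are bounded by a constant $M$ depending only on $L$, and they converge
pointwise to $1$ as $T\to\infty$.
\end{lem}

\begin{proof}
We have $|\Delta_T(p)|/T\le L+\frac LT\sum_{i<T}d(\omega_i,\omega_{i+1})$. By convexity of the
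exponential,
$$\ee_x\,e^{4|\Delta_T(p)|/T}\le e^{4L}\,\ee\,e^{4LR_1}.$$
This gives the bound $M$, and shows that the variables $e^{2|\Delta_T(p)|/T}$ are uniformly
integrable. So it suffices to prove that for fixed $x$ and any sequence $(p_T)$,
$\Delta_T(p_T)/T\to0$ in probability. Passing to subsequences, we may assume that
$p_T\to z\in\hh^3\cup\pu$. Writing $\omega_T=v(R_T)$, we have
$$\Delta_T(p_T)=F(v,R_T)-\ell T-2\big(p_T\,\big|\,f(v(R_T))\big)_{f(x)}.$$
For almost every $v$ at $x$ we know that $F(v,s)/s\to\ell$, and that $\theta(v^+)\ne z$ by
\eqref{atom}. By \eqref{angle}, $(p_T|f(v(s)))_{f(x)}$ then stays bounded as $T,s\to\infty$.
Since $R_T$ is independent of $v$ and $R_T/T\to1$ in probability, the lemma follows.
\end{proof}

By dominated convergence we can fix $T$ such that
\begin{equation}\label{open}
\norm{w_T}_2+Me^{-\kappa T}<e^\e.
\end{equation}
Splitting $P_T\psi$ into its mean and the remainder, we deduce from \eqref{gap} that
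$\norm{w_TP_T\psi}_2\le e^\e\norm\psi_2$ for all $\psi\in L^2(X)$. Define functions on $X$ by
$$\psi_n(x)=\sup_{p\in\hh^3}\Big(\ee_x\,e^{|\Delta_{nT}(p)|/T}\Big)^2.$$
For fixed $p$, the quantity $\Delta_t(p)$ is additive along the path. The Markov property and
the Cauchy--Schwarz inequality give
$$\psi_{n+1}(x)\le\sup_p\Big(\ee_x\big[e^{|\Delta_T(p)|/T}\,\psi_n(\omega_T)^{1/2}\big]\Big)^2
\le w_T(x)\,P_T\psi_n(x).$$
As $\psi_0=1$, we get $\norm{\psi_n}_2\le e^{\e n}$, hence $\int_X\psi_n^{1/2}\le e^{\e n/2}$.
Taking $p=f(x)$ and applying Markov's inequality, we obtain
\begin{equation}\label{brownLD}
(m\otimes\pp)\set{\abs{F(v,R_{nT})-\ell nT}>\e nT}\le e^{-\e n/2}.
\end{equation}

Let $t$ be large and $n=\lfloor t/T\rfloor$. The event $|R_{nT}-t|\le\e t$ is independent of $v$
and has probability at least $1/2$. If it occurs and $|F(v,t)-\ell t|>(L+2)\e t$, then the event
in \eqref{brownLD} occurs, because $F(v,\cdot)$ is $L$-Lipschitz. Therefore
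$$m\set{\abs{F(v,t)-\ell t}>(L+2)\e t}\le2e^{-\e\lfloor t/T\rfloor/2}.$$
After renaming $\e$, this is the required estimate at $\la_0$.

Finally, replace $f$ by $f_\la$ while keeping $\ell=\ell(\la_0)$ and $T$. The bound $M$ remains
valid. Uniformly in $p$, the variable $\Delta_T(p)$ changes by at most
$d(f_\la(\omega_0),f(\omega_0))+d(f_\la(\omega_T),f(\omega_T))$. By dominated convergence,
\eqref{open} persists for $\la$ near $\la_0$, and the same estimate follows. \qed

\section{Traces and equidistribution}\label{equi}

\subsection{From norms to traces}\label{traces}
In this paragraph we prove \eqref{count}. Write $\chi=\chi(\rho)$. Call a family of finite sets
$(Y_r)$ \emph{thin} if $e^{-r}\#Y_r$ is exponentially small, and let
$$E_\e=\set{\gamma\in\Gamma:\ \big|\log\norm{\rho(\gamma)}-\chi|\gamma|\big|>\e|\gamma|}.$$

\begin{lem}\label{lattice}
Let $\e,\delta>0$.
\begin{enumerate}
\item[(i)] The sets $E_\e\cap\Gamma(r)$ form a thin family.
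\item[(ii)] All but $O(e^{(1-\delta)r})$ elements of $\Gamma(r)$ are products of two elements of
$\Gamma(\frac r2+\delta r)$.
\item[(iii)] Any $g\in\Gamma$ can be written as a product of two elements of $\Gamma(s)$ in
$O(e^{s-|g|/2})$ ways.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii) we apply \eqref{sector} and sum over the integers $k\le r$. So let
$k\le|\gamma|<k+1$ and $d(\xi_k,\gamma0)\le3$.

(i) If $v$ is based in $D$ and $v^+=\xi$, then
$\big|F(v,k)-2\log\norm{\rho(\gamma)}\big|\le5L$. For $\gamma\in E_\e$ and $k$ large, this forces
$|F(v,k)-\ell k|>\e k$. By Theorem \ref{LD} and \S\ref{flow}, the $\sigma$-measure of these
directions $\xi$ is exponentially small in $k$.

(ii) If $h(\xi_{k/2})\le\delta r-3$, let $\alpha0$ be a point of $\Gamma0$ nearest to
$\xi_{k/2}$. Then $\alpha$ and $\alpha^{-1}\gamma$ lie in $\Gamma(\frac r2+\delta r)$. The
remaining directions have measure $\lesssim e^{-\delta r}$ by \eqref{cusp}.

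(iii) If $g=\alpha\beta$ with $\alpha,\beta\in\Gamma(s)$, then $y=\alpha0$ is within $s$ of both
$0$ and $g0$. Let $z$ be the midpoint of $[0,g0]$. The median formula
$$2\cosh(|g|/2)\cosh d(y,z)=\cosh d(y,0)+\cosh d(y,g0)$$
gives $e^{d(y,z)}\le4e^{s-|g|/2}$, and we conclude by \eqref{packing}.
\end{proof}

\begin{lem}\label{matrix}
If $A,B\in\SL$ have norms $a$ and $b$, then
$$\abs{\,\abs{\tr AB}-\frac{\norm{AB}\norm{BA}}{ab}\,}\le4\Big(\frac ab+\frac ba\Big).$$
\end{lem}

\begin{proof}
By the singular value decomposition, $A/a$ is at distance $a^{-2}$ from a matrix $A_0=u_1v_1^*$,
and $B/b$ is at distance $b^{-2}$ from a matrix $B_0=u_2v_2^*$, where the $u_i,v_i$ are unit
vectors. For these rank one matrices,
$$\abs{\tr A_0B_0}=|v_1^*u_2|\,|v_2^*u_1|=\norm{A_0B_0}\norm{B_0A_0}.$$
Replacing $A_0,B_0$ by $A/a,B/b$ moves each of the two products by at most
$\eta=a^{-2}+b^{-2}$ within the unit ball. So each end of this identity changes by at most
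$2\eta$. Now multiply by $ab$.
\end{proof}

\begin{proof}[Proof of \eqref{count}]
Fix a small $\e>0$. By Lemma \ref{lattice}(i) there is $c\in(0,\frac12)$ with
$\#(E_\e\cap\Gamma(r))\lesssim e^{(1-c)r}$. Put $\delta=\frac14\min(\e,c)$ and
$s=\frac r2+\delta r$. Call a pair $(\alpha,\beta)\in\Gamma(s)\times\Gamma(s)$ \emph{bad} if
\begin{itemize}
\item[-] $\alpha$ or $\beta$ belongs to $E_\e$, or
\item[-] $\alpha\beta$ or $\beta\alpha$ belongs to $E_\e\cup\Gamma((1-\e)r)$.
\end{itemize}
There are $O(e^{(2-c)s})$ pairs of the first kind. By Lemma \ref{lattice}(iii), the number of
pairs of the second kind is at most a constant times
$$\sum_{g\in E_\e\cap\Gamma(2s)}e^{s-|g|/2}+\sum_{g\in\Gamma((1-\e)r)}e^{s-|g|/2}
\lesssim e^{(2-2c)s}+e^{s+(1-\e)r/2}.$$
Our choice of $\delta$ gives $(2-c)s\le(1-\frac{c^2}4)r$ and
$s+(1-\e)\frac r2\le(1-\frac\e4)r$. Thus the bad pairs form a thin family. By Lemma
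\ref{lattice}(ii), every $\gamma\in\Gamma(r)$ outside a thin family is a product $\alpha\beta$
for a pair which is not bad.

For such a pair, $|\alpha\beta|$ and $|\beta\alpha|$ lie between $(1-\e)r$ and $2s$. Hence
$|\alpha|$ and $|\beta|$ lie between $(1-\e)r-s$ and $s$. None of these four elements is in
$E_\e$. So if $A,B\in\SL$ lift $\rho(\alpha),\rho(\beta)$, then
$$\norm A,\ \norm B=e^{\chi r/2+O(\e r)},\qquad\norm{AB},\ \norm{BA}=e^{\chi r+O(\e r)},$$
with implied constants depending only on $\chi$. In Lemma \ref{matrix} the main term is
therefore $e^{\chi r+O(\e r)}$, and the error is at most $8e^{O(\e r)}$. Since $\chi>0$, for
small $\e$ and large $r$ we obtain $\log\abs{\tr\rho(\gamma)}=\chi r+O(\e r)$. As $\e$ is
arbitrarily small, \eqref{count} follows.
\end{proof}

\subsection{The random models}\label{models}
We represent each model by probability measures $\mu_r$ on $\Gamma$, and check that
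\begin{equation}\label{spread}
\mu_r(Y_r)\ \text{ and }\ \mu_r\big(\Gamma\setminus\Gamma((1+\delta)r)\big)
\ \text{ are exponentially small}
\end{equation}
for every thin family $(Y_r)$ and every $\delta>0$.

For the uniform measure on $\Gamma(r)$ this follows from $\#\Gamma(r)\asymp e^r$. Every closed
geodesic meets a fixed compact part of $X$. So the primitive ones of length at most $r$ are
represented by $\asymp e^r/r$ distinct elements of $\Gamma(r+C)$, and \eqref{spread} holds for
this model too.

In the other models a path starts from a point $x$, which is either $0$ or distributed by area
in the Dirichlet domain. It ends at $y=v(R)$, where $v$ is uniform at $x$, and $R=r$ (geodesic
path) or $R=R_r$ (Brownian path). The path is closed up in $X$ by shortest arcs, either directly
or through $\star$. The result is an element $\gamma$ which minimizes $d(\gamma x,y)$ or
$d(\gamma0,y)$. In both cases $d(\gamma0,y)\le2h(x)+h(y)$.

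Fix a small $\delta>0$. By \S\ref{flow}, outside an event of exponentially small probability,
each of $h(x)$, $h(y)$ and $|R-r|$ is at most $\delta r$. Then $d(\gamma0,y)\le3\delta r$ and
$|\gamma|\le(1+5\delta)r$. Now two points at angle $\phi$ on a circle of radius $R$ are at a
distance $d$ given by $\sinh(d/2)=\sinh R\,\sin(\phi/2)$. So a ball of radius $3\delta r$
contains a proportion $\lesssim e^{3\delta r-R}$ of that circle. Conditioning on $x$ and $R$,
we get $\mu_r(Y_r)\lesssim e^{-(1-4\delta)r}\,\#Y_r$ up to an exponentially small term. Since
$\delta$ is arbitrary, this proves \eqref{spread}.

To obtain a closed geodesic, one conditions on $\gamma$ being hyperbolic. By \eqref{dev} below,
applied to the inclusion of $\Gamma$ before conditioning, the probability of this event tends
to $1$. So \eqref{spread} still holds after conditioning.

\subsection{Proofs of Theorems \ref{C} and \ref{D}}
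Apply \eqref{count} at radius $(1+\delta)r$, where $\delta\le\e$ and $(1-c)(1+\delta)<1$. The
exceptional sets are then thin with respect to $r$. By \eqref{spread}, and after renaming $\e$,
\begin{equation}\label{dev}
\mu_r\set{\gamma:\ \abs{\frac1{2r}\log\abs{\tr^2\rho(\gamma)}-\chi(\rho)}>\e}
\ \text{ is exponentially small for all }\e>0.
\end{equation}
By Borel--Cantelli, $\frac1{2r_n}\log|\tr^2\rho(\gamma_n)|\to\chi(\rho)$ almost surely. For the
inclusion of $\Gamma$ this says that $\length(\gamma_n)/r_n\to1$, since
$\abs{\tr\gamma}=2\cosh(\length(\gamma)/2)$. Also $|\gamma_n|/r_n\to1$, by \eqref{spread} and
the thinness of $\Gamma((1-\delta)r)$. This completes the proof of Theorem \ref{D}.

For Theorem \ref{C}, consider the functions
$$u_n(\la)=\frac1{2r_n}\log\abs{\tr^2\rho_\la(\gamma_n)-\tau},$$
which are psh or identically $-\infty$. By Lemma \ref{lip} they are almost surely locally
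uniformly bounded above. For fixed $\la$, $u_n(\la)\to\chi(\la)$ almost surely, since
$\chi(\la)>0$. By Fubini's theorem, almost surely $u_n\to\chi$ almost everywhere on $\La$.

A sequence of psh functions which is locally bounded above either tends locally uniformly to
$-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ \cite[Thm 3.2.12]{Hor}. Applying
this to all subsequences, we find that $u_n\to\chi$ in $L^1_{\rm loc}$. In particular the
continuous function $\chi$ is psh. Taking $dd^c$ gives Theorem \ref{C}. \qed

\section{The support of the bifurcation current}\label{supp}

We now prove Theorem \ref{B}, using the description of stability in \S\ref{families}. At a
stable parameter $\rho_\la$ is faithful, so its image has no element of order $2$. Hence no
$Z(\gamma,0)$ meets the stable set, and $\tbif$ vanishes there by Theorem \ref{C}.

Conversely, assume that $\chi$ is pluriharmonic on an open set $U$. We must show that $\rho_\la$
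is faithful for all $\la\in U$.

\subsection{Holomorphic dependence of the boundary map}
Let $g_n(v)\in\Gamma$ be such that $g_n(v)0$ is a point of $\Gamma0$ nearest to $v(n)$. The
following estimate is proved in \S\ref{prooferror}.

\begin{lem}\label{error}
$\displaystyle\int\log\norm{\rho_\la(g_n(v))}\,dm(v)=n\chi(\la)+O(1)$, locally uniformly in $\la$.
\end{lem}

Restrict the family to a closed holomorphic disk $\overline\dd\subset U$ centered at $\la_0$.
Lift $\rho_\la(g_n(v))$ to a holomorphic matrix $A_n(\la)\in\SL$. Choose $H_n$ holomorphic on
$\dd$ such that $\operatorname{Re}H_n$ is the harmonic extension of
$\log\norm{A_n}$ from $\partial\dd$. By subharmonicity, $M_n=e^{-H_n}A_n$ has norm at most $1$
on $\dd$. Moreover
$$0\le-\log\norm{M_n(\la_0)}=\int_{\partial\dd}\log\norm{A_n}-\log\norm{A_n(\la_0)},$$
where the integral is the mean value. Since $\chi$ is harmonic, Lemma \ref{error} shows that
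the integral of this quantity with respect to $m$ is bounded in $n$. By Fatou's lemma, for almost
every $v$ it is bounded along a subsequence. By Montel's theorem, a further subsequence of
$(M_n)$ converges to a holomorphic matrix $M\not\equiv0$.

Since $h(v(n))=o(n)$, the point $A_n(\la)o$ is within $o(n)$ of $f_\la(v(n))$. By \eqref{angle}
and Fubini's theorem, for almost every $v$ we thus have $A_n(\la)o\to\theta_\la(v^+)$ for almost
every $\la\in\dd$. At such a parameter, the singular value decomposition shows that either
$M(\la)=0$ or the image of $M(\la)$ is the line $\theta_\la(v^+)$. Hence $\det M\equiv0$, and the
image of $M$ extends across the isolated zeros of $M$ to a holomorphic map $\dd\to\pu$.

We have found, for almost every $\xi$, a holomorphic map $\Theta_\xi:\dd\to\pu$ with
$\Theta_\xi(\la)=\theta_\la(\xi)$ for almost every $\la$. This property determines $\Theta_\xi$.
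Consequently $\xi\mapsto\Theta_\xi$ is measurable and
$\Theta_{\gamma\xi}(\la)=\rho_\la(\gamma)\Theta_\xi(\la)$. By \eqref{atom} and Fubini's theorem,
$\Theta_\xi\ne\Theta_\eta$ for almost every $(\xi,\eta)$.

\subsection{Faithfulness}
Let $\mathcal S$ be the support of the law of $\Theta_\xi$ in the space of holomorphic maps
$\dd\to\pu$, with the topology of locally uniform convergence. This set is infinite, and it is
$\Gamma$-invariant because $\sigma$ is quasi-invariant.

The closed discrete set $\set{\la\in\dd:\Theta_\xi(\la)=\Theta_\eta(\la)}$ is a
$\Gamma$-invariant function of $(\xi,\eta)$. Apply ergodicity to the events that it meets the
members of a countable basis of $\dd$. We see that it is almost surely equal to a fixed set
$\Sigma$. It follows that \emph{distinct elements of $\mathcal S$ take distinct values at every
$\la\notin\Sigma$}. Indeed, by Hurwitz's theorem a crossing outside $\Sigma$ would persist for
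all nearby pairs of maps, and these pairs have positive probability.

Suppose that $\rho_{\la_1}(g)=\mathrm{id}$ for some $g\in\Gamma$ and
$\la_1\in\dd\setminus\Sigma$. For every $\Theta\in\mathcal S$ the maps $g\Theta$ and $\Theta$
agree at $\la_1$, so they are equal. Then $\rho_\la(g)$ has infinitely many fixed points for each
$\la\notin\Sigma$. Hence $\rho_\la(g)=\mathrm{id}$ throughout $\dd$.

Now let $\gamma\in K=\ker\rho_{\la_0}$. If $\tr^2\rho_\la(\gamma)$ were not constant on $\dd$,
then by the open mapping theorem it would take a value $4\cos^2(\pi/q)$, with $q$ a large
integer, at a point outside $\Sigma$. The previous paragraph, applied to $g=\gamma^q$, would give
$\rho_\la(\gamma)^q\equiv\mathrm{id}$, making $\tr^2\rho_\la(\gamma)$ constant after all. So
$\tr^2\rho_\la(\gamma)=4$ on every small disk centered at $\la_0$, hence on all of $\La$.

Take a faithful $\rho_{\la_2}$. The nontrivial elements of $\rho_{\la_2}(K)$ are then all
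parabolic. They share their fixed point, since two parabolics with different fixed points
generate a group containing loxodromic elements. If $K$ were nontrivial, then by normality
$\rho_{\la_2}(\Gamma)$ would fix this point and be elementary. Thus $K$ is trivial. As
$\la_0\in U$ was arbitrary, Theorem \ref{B} follows. \qed

\subsection{Proof of Lemma \ref{error}}\label{prooferror}
We have
$$\big|2\log\norm{\rho_\la(g_n(v))}-F_\la(v,n)\big|\le L\big(h(v(0))+h(v(n))\big),$$
and the right hand side has bounded integral by \eqref{cusp}. Since $a_\la(n)\ge n\ell(\la)$, it
remains to show that $a_\la(n)\le n\ell(\la)+O(1)$ near any given parameter $\la_0$.

Apply Theorem \ref{LD} with $\e=\ell(\la_0)/4$. All constants below are uniform for $\la$ near
$\la_0$. Put $x_j=f_\la(v(j))$ for $j\in\mathbb Z$, and base all angles and Gromov products at
$x_0$. Fix a large integer $k_0$. Let $k=k(v,\la)$ be the least integer $\ge k_0$ such that for
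all $j\ge k$, the numbers
$$\frac{d(x_0,x_j)}j,\qquad\frac{d(x_{-j},x_0)}j,\qquad\frac{d(x_{-j},x_j)}{2j}$$
lie in $[3\e,5\e]$. By Theorem \ref{LD} and the invariance of $m$, $\int k\,dm$ is bounded.

For $j\ge k$ we have $(x_{\pm j}|x_{\pm(j+1)})\ge3\e j-L$, whereas $(x_{-k}|x_k)\le2\e k$. So for
$n\ge k$, \eqref{angle} and the triangle inequality for angles give
$$\angle(x_{-n},x_n)\ge C^{-1}e^{-2\e k}-Ce^{-3\e k}\gtrsim e^{-2\e k},$$
provided $k_0$ is large enough. Hence $(x_{-n}|x_n)\le2\e k+O(1)$. For $n<k$ we simply have
$(x_{-n}|x_n)\le Lk$. Integrating, we find a constant $C'$ such that for all $n$,
$$a_\la(n)-\tfrac12a_\la(2n)=\int(x_{-n}|x_n)\,dm\le C'.$$
By iteration $a_\la(n)\le2^{-i}a_\la(2^in)+2C'$. Letting $i\to\infty$ finishes the proof. \qed

\section{Further remarks}\label{further}

\subsection{}
As in \cite{DD15}, the estimate \eqref{count} holds for lattices with torsion, $\chi$ being
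defined by a torsion-free subgroup $\Gamma'$ of finite index. Indeed, multiplication by finitely
many coset representatives changes $|\gamma|$ and $\log\norm{\rho(\gamma)}$ by bounded amounts.
So \eqref{packing} and Lemma \ref{lattice} pass from $\Gamma'$ to $\Gamma$, and the rest of
\S\ref{traces} is unchanged.

\subsection{}
In \cite{DD15}, Theorem \ref{B} is also stated when only one $\rho_\la$ is assumed to be
non-elementary. The elementary parameters then form a closed set, contained in a proper real
analytic subset \cite[\S2.2]{DD12}. They are therefore unstable, and Theorem \ref{B} applies on
each component of the complement. The function $\chi=\inf_t a_\la(t)/2t$ is upper
semicontinuous. It is the limit of the locally uniformly bounded psh functions
$\frac1n\int\log\norm{\rho_\la(g_n(v))}\,dm$, so it is psh on $\La$. By Proposition \ref{pos} and
the minimum principle, its zeros belong to the support of $\tbif$.

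It thus suffices to see that $\chi(\rho)=0$ when $\rho$ is elementary. This is clear if
$\rho(\Gamma)$ is bounded. Otherwise, after passing to a subgroup of index at most $2$, we may
assume that it fixes $\infty$ in the upper half space model. The logarithm of the height of $f$
then has a bounded $\Gamma$-invariant differential. Its mean on $T^1X$ is zero, by the symmetry
$v\mapsto-v$. By Birkhoff's theorem the height of $f(v(t))$ is $e^{o(t)}$. Since $f$ is
Lipschitz, the horizontal displacement is at most $e^{o(t)}$ as well, and $F(v,t)=o(t)$.

\subsection{}
Theorem \ref{LD} shows that $\chi$ is continuous on non-elementary parameters. Its H\"older
continuity, which \cite{DD15} derives from a theorem of Le Page, is not needed above and is not
reproved here.

\end{document}
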